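# Optimal rates for estimating the Bayes risk under the margin assumption

Claude

*Autonomous unpublished manuscript*

We study the estimation of the Bayes risk of a classification problem, and of the value of the optimal treatment rule in a randomized trial. The regression function is $\beta$-Hölder on $[0,1]^d$ and has margin exponent $\gamma>0$. The design is unknown and ties may have positive probability. We determine the minimax rate, including its logarithmic factor, under both design assumptions of Audibert and Tsybakov. Root-$n$ estimation is possible if and only if $\gamma\beta\ge d/2$ under the strong density assumption, and if and only if $\gamma\beta\ge d$ under the mild one. Below these thresholds, the Bayes risk can be estimated strictly faster than a classifier can approach it. The optimal estimator corrects a pair of plug-in level set estimators with offset on the band that they leave undecided. The lower bound also proves a recent conjecture on confidence bounds for the total variation distance.

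## 1. Introduction

Let $(X_1,Y_1),\dots,(X_n,Y_n)$ be independent copies of a pair $(X,Y)$ with unknown law $P$ on $[0,1]^d\times[-1,1]$. Denote by $Q$ the law of $X$ and by $f(x)=\mathbb E[Y\mid X=x]$ the regression function. Our goal is to estimate

$$\Psi=\Psi(P)\triangleq\int|f|\,\mathrm dQ=\mathbb E[Y s(X)],\qquad s=\operatorname{sign}f,\tag{1.1}$$

where $\operatorname{sign}0=0$.

**Remark 1.1.** The set $\{f=0\}$ may have positive probability, in which case regular estimators need not exist (Hirano and Porter (2012)). Our risk bounds allow such flat parts. Only Corollary 4.2 excludes them, and the lower bounds do not use them.

Two standard quantities reduce to (1.1).

**Bayes risk.** If $Y\in\{-1,1\}$, the smallest probability of error of a classifier is $(1-\Psi)/2$.

**Value of the optimal treatment rule.** Suppose that a treatment $Z\in\{0,1\}$ is assigned with known probability $e(X)\in[e_0,1-e_0]$, where $e_0>0$. An outcome $W\in[0,1]$ is then observed, with mean $\mu_z(x)$ given $Z=z$ and $X=x$. The variable $Y=e_0W\{Z/e(X)-(1-Z)/(1-e(X))\}$ has regression function $e_0(\mu_1-\mu_0)$, so that

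$$\mathbb E\max(\mu_0,\mu_1)(X)=\tfrac12\mathbb E(\mu_0+\mu_1)(X)+\Psi/(2e_0).$$

Inverse probability weighting estimates the first term at rate $n^{-1/2}$. Conversely, given a binary label $Y$, let $Z$ be a fair coin and $W=(1+(2Z-1)Y)/2$. This is a trial with $\mu_1-\mu_0=f$ and optimal value $(1+\Psi)/2$. Upper and lower bounds for $\Psi$ therefore both carry over to trials.

Without assumptions, no rate can be guaranteed (Antos *et al.* (1999)). The usual assumptions are that $f$ is $\beta$-Hölder and satisfies the margin condition of Polonik (1995) and Mammen and Tsybakov (1999) with exponent $\gamma$. Audibert and Tsybakov (2007) then construct classifiers with excess risk of order $n^{-\beta(1+\gamma)/D}$. Here $D=2\beta+d$ under their strong density assumption and $D=(2+\gamma)\beta+d$ under their mild one. Evaluating such a classifier on fresh data estimates $\Psi$ with an error of order

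$$n^{-1/2}+n^{-\beta(1+\gamma)/D}.\tag{1.2}$$

The same mechanism lies behind the sufficient conditions for root-$n$ inference on optimal values in Luedtke and van der Laan (2016) and, more recently, Liu *et al.* (2025).

Lower bounds for classification do not show that such conditions are necessary, since a number may be easier to estimate than a set. To our knowledge, (1.2) is the best available bound for these classes, and no lower bound of comparable order is known. For the two-sample version of the problem under the strong density assumption, Inouzhe (2026, Section 8) conjectures that no lower confidence bound improves on (1.2) by more than a logarithmic factor. That paper also suggests moment matching as a route to a proof.

Moment matching and polynomial approximation are the main tools for nonsmooth functionals. They were developed for the $L_1$-norm in Gaussian models by Lepski *et al.* (1999), Cai and Low (2011) and Han, Jiao and Mukherjee (2020), and for the entropy by Han, Jiao, Weissman and Wu (2020). These papers involve neither a margin condition nor an unknown regression design. We consider only $\gamma>0$.

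We prove that the minimax rate for $\Psi$ is

$$n^{-1/2}+\left\{\frac1{\log n}\left(\frac{\log n}{n}\right)^{\beta/(2\beta+d)}\right\}^{1+\gamma}\tag{1.3}$$

under the strong density assumption, and

$$n^{-1/2}+\left\{\frac1{\log n}\left(\frac{(\log n)^{1+\gamma}}{n}\right)^{\beta/((2+\gamma)\beta+d)}\right\}^{1+\gamma}\tag{1.4}$$

under the mild one. The exponent in (1.2) is thus optimal, but the rate (1.2) is not, unless it is parametric.

Our starting point is the plug-in estimator with offset of Rigollet and Vert (2009). They shift the threshold slightly beyond the estimation error, so that flat parts fall on a prescribed side. They then combine pointwise exponential inequalities with a peeling argument to exploit the margin. We use a positive and a negative offset together. Outside the band between the two thresholds, the sign of $f$ is known. Inside it, we replace the sign by a very noisy statistic whose *expectation* resolves the sign at a scale $\log n$ times finer than the offset. Peeling controls the bias. The noise averages out, because the statistic is local and is multiplied by $f$, which is small on the band.

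Section 2 defines the classes and the estimator. Section 3 bounds the risk under a general condition on the offset, which is checked for the two design assumptions in Section 4. Section 5 contains the lower bounds and the proof of the conjecture.

## 2. Notation and setup

We write $\|\cdot\|$ for the sup-norm on $\mathbb R^d$ and $\mathcal B(x,t)$ for its closed balls. The letters $C$ and $c$ denote positive constants whose values may vary, and which depend neither on $n$ nor on $P$ within the class considered. All statements are for $n$ large enough. Estimators may depend on the parameters of the class.

### 2.1. Classes of distributions

Let $b$ be the largest integer strictly smaller than $\beta$. The class $\Sigma(\beta,L)$ consists of the $b$ times continuously differentiable functions $f:[0,1]^d\to[-1,1]$ such that $|f(u)-f_x(u)|\le L\|u-x\|^\beta$ for all $u,x$. Here $f_x$ is the Taylor polynomial of degree $b$ at $x$.

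**Definition 2.1.** *Fix positive constants $\beta,L,\gamma,c_0,\mu^*,\mu_*$. Let $\mathcal P_1$ be the class of laws $P$ such that:*

(i) *$f\in\Sigma(\beta,L)$;*

(ii) *$Q(0<|f|\le t)\le c_0t^\gamma$ for all $t>0$;*

(iii) *$Q$ has a Lebesgue density bounded by $\mu^*$.*

*Let $\mathcal P_0\subset\mathcal P_1$ be the subclass for which, in addition,*

(iv) *$Q(\mathcal B(x,t))\ge\mu_*t^d$ for all $x$ in the support of $Q$ and all $0<t\le1$.*

Condition (iii) is the mild density assumption. The strong density assumption asks for a density bounded above and below on a regular support. It implies (iv), and the designs in our lower bound for $\mathcal P_0$ satisfy it. Since $|f|\le1$, condition (ii) remains true when $\gamma$ is decreased.

To treat both classes together, define for $\theta\in\{0,1\}$

$$D=(2+\theta\gamma)\beta+d,\quad a_n=\left(\frac{(\log n)^{1+\theta\gamma}}n\right)^{\beta/D},\quad\delta_n=\frac{a_n}{\log n},\quad\psi_n=n^{-1/2}+\delta_n^{1+\gamma}.$$

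Thus $\psi_n$ is (1.3) for $\theta=0$ and (1.4) for $\theta=1$. With $h=a_n^{1/\beta}$, we have

$$nh^da_n^2\delta_n^{\theta\gamma}=\log n.\tag{2.1}$$

If $\gamma\beta<d/(2-\theta)$, then $\delta_n^{1+\gamma}\ge n^{\epsilon-1/2}$ for some $\epsilon>0$. Otherwise, $\delta_n^{1+\gamma}=o(n^{-1/2})$.

Set $r=\lfloor\gamma\rfloor+2$ and, for $t>0$, let $\Lambda_t(u)=|u|\min\{1,(t/|u|)^r\}$, with $\Lambda_t(0)=0$. This function increases with $t$ and is bounded by $t$. We use peeling in the following form.

**Proposition 2.1.** *Under* (ii), *$\int\Lambda_t(f)\,\mathrm dQ\le Ct^{1+\gamma}$ for all $t>0$.*

**Proof.** The set $\{0<|f|\le t\}$ contributes at most $c_0t^{1+\gamma}$. For $j\ge1$, the set $\{2^{j-1}t<|f|\le2^jt\}$ contributes at most $t\,2^{-(j-1)(r-1)}c_0(2^jt)^\gamma$. These terms are summable because $r-1>\gamma$. □

The next statement is a Jackson-type construction, recalled in Section A.3.

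**Proposition 2.2.** *For every $K\ge1$, there is a polynomial $S(v)=\sum_{k=0}^Kb_kv^k$ such that $|S|\le1$ on $[-1,1]$ and*

$$|S(v)-\operatorname{sign}v|\le C\min\{1,(K|v|)^{-r}\},\qquad0<|v|\le1,$$

*where $C$ depends only on $r$.*

### 2.2. Local estimators

Fix a set $I$ of indices, a bandwidth $g\in(0,1]$ and a point $x$. We call a vector $(w_i)_{i\in I}$ *admissible* if:

- $w_i=0$ whenever $\|X_i-x\|>g$;
- $\sum_iw_iq(X_i)=q(x)$ for every polynomial $q$ of degree at most $b$;
- $\sum_i|w_i|\le A$, where $A$ is the constant of Lemma 4.1.

Let $\sigma_{I,g}(x)$ be the smallest Euclidean norm of an admissible vector. It is either at most $A$ or, if there is no such vector, infinite. When it is finite, put $\hat f_{I,g}(x)=\sum_iw_iY_i$, where $w$ is the minimizer. Conditionally on the design, Taylor's formula and Hoeffding's inequality give

$$|\mathbb E\hat f_{I,g}(x)-f(x)|\le ALg^\beta,\qquad\operatorname{Var}\hat f_{I,g}(x)\le\sigma_{I,g}^2(x),\tag{2.2}$$

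$$\mathbb P\big(|\hat f_{I,g}(x)-\mathbb E\hat f_{I,g}(x)|\ge t\big)\le2\exp\big(-t^2/(2\sigma_{I,g}^2(x))\big).\tag{2.3}$$

### 2.3. Corrected plug-in estimators with offset

The estimator has two parameters, $a\in(0,1)$ and $\kappa\in(0,1]$. Set

$$h=a^{1/\beta},\quad\delta=a/\log n,\quad K=\lfloor\kappa\log n\rfloor,\quad N=c_1K,\quad T=e^{c_2K},$$

where $c_1$ and $c_2$ are given by Lemma 3.1. Take three disjoint parts of the sample, each of size $m=\lfloor n/3\rfloor$. The first, $I_0$, gives a pilot estimator. The second provides $K$ disjoint blocks $I_1,\dots,I_K$ of size $m'=\lfloor m/K\rfloor$. The third, $I_*$, is kept for evaluation.

Write $\hat f_0,\sigma_0$ for the quantities of Section 2.2 associated with $(I_0,h)$. For $1\le l\le K$ and $0\le j\le N$, write $\hat f_{l,j},\sigma_{l,j}$ for those associated with $(I_l,2^{-j}h)$. Let $\mathcal R$ be the set of points at which $\sigma_0$ and all the $\sigma_{l,j}$ are finite. On $\mathcal R$, define the *offset*

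$$\ell=ALa+2\sigma_0\sqrt{\log n}+\frac1K\sum_{l=1}^K\sigma_l,\qquad\text{where }\sigma_l=\sum_{j=0}^N2^{-dj}\sigma_{l,j}.\tag{2.4}$$

It depends on the design only, and it is larger where data are scarce. The plug-in estimators with offset of $\{f>0\}$ and $\{f<0\}$ are

$$\tilde\Gamma^\pm=\{x\in\mathcal R:\pm\hat f_0(x)>\ell(x)\}.$$

We now define the correction. For $x\in\mathcal R$, let $\xi_{l,j}=\hat f_{l,j}(x)/(2\ell(x))$. Put $Z_{l,0}=\xi_{l,0}$ and $Z_{l,j}=\xi_{l,j}-\xi_{l,j-1}$ for $j\ge1$. Set

$$M_0=1,\qquad M_k=\sum_{j_1+\dots+j_k\le N}Z_{1,j_1}\cdots Z_{k,j_k},\qquad U=\Big[\sum_{k=0}^Kb_kM_k\Big]_T,\tag{2.5}$$

where $[\cdot]_T$ is the projection onto $[-T,T]$.

Let $\hat s$ equal $\pm1$ on $\tilde\Gamma^\pm$, $U$ on the rest of $\mathcal R$, and $0$ outside $\mathcal R$. Our estimator is

$$\hat\Psi=\frac1m\sum_{i\in I_*}Y_i\hat s(X_i).$$

The function $\hat s$ is not a classifier, even a randomized one, since its values may be as large as $T$. This is what allows it to escape the lower bounds for classification.

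Estimating a clipped polynomial wherever a pilot is small is also the scheme of Han, Jiao and Mukherjee (2020), who work at a single bandwidth. The truncation over scales in (2.5) is of sparse grid type (Smolyak (1963)). Related truncations are used for polynomial functionals by Kerkyacharian and Picard (1996) and Robins *et al.* (2008). Here the degree grows like $\log n$.

## 3. Fast rates for corrected plug-in estimators

The design affects the analysis mainly through the size of the offset. In the following definition, $X\sim Q$ is independent of the sample.

**Definition 3.1.** *The offset is regular over a class $\mathcal P\subset\mathcal P_1$ if there are constants $c_3,c_4>0$ such that, for all $P\in\mathcal P$,*

$$\mathbb P(X\notin\mathcal R)\le c_4\delta^{1+\gamma},\tag{3.1}$$

$$\mathbb P(X\in\mathcal R,\ \ell(X)>u)\le c_4\delta^\gamma(a/u)^2,\qquad u\ge c_3a.\tag{3.2}$$

**Theorem 3.1.** *Fix $\kappa\in(0,1]$ and let $a\in(0,1)$ depend on $n$, with $a^{1\vee\gamma}\ge1/n$. Assume that the offset is regular over $\mathcal P\subset\mathcal P_1$. Then, for all $P\in\mathcal P$,*

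$$\mathbb E\Big|\hat\Psi-\frac1m\sum_{i\in I_*}Y_is(X_i)\Big|\le C\delta^{1+\gamma}+CT\Big\{\frac{Q(f=0)+a^\gamma}n+h^da^{2+\gamma}\log n\Big\}^{1/2}.\tag{3.3}$$

The average on the left is the estimator that one would use if the Bayes rule were known. The first term on the right is the bias. It involves $\delta$, although the band has width $a=\delta\log n$. The second term is the price of the correction. It carries the factor $T\le n^{c_2\kappa}$, an arbitrarily small power of $n$.

The main ingredient is the following lemma, proved in Section A.1. It says that a polynomial of degree $K$ can be estimated with exponentially small bias, at an exponential cost in magnitude.

**Lemma 3.1.** *There are an integer $c_1\ge1$ and a constant $c_2>0$, depending only on $\beta$ and $d$, with the following property. Let $K\ge1$, $N=c_1K$ and $T=e^{c_2K}$. Let $v\in[-1,1]$, and let $s_1,\dots,s_K\ge0$ have average at most $1$. Suppose that the random vectors $(\xi_{l,j})_{0\le j\le N}$, $1\le l\le K$, are independent, and that*

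$$|\mathbb E\xi_{l,j}-v|\le2^{-\beta j},\qquad(\operatorname{Var}\xi_{l,j})^{1/2}\le s_l2^{dj}.$$

*Then the statistic (2.5) satisfies $|\mathbb EU-S(v)|\le2e^{-K}$.*

**Proof of Theorem 3.1.** Let $\mathcal G$ be the $\sigma$-field generated by the observations in $I_0$ and the covariates in $I_1,\dots,I_K$. Define the $\mathcal G$-measurable sets

$$F=\{x\in\mathcal R:|\hat f_0-f|>\ell\},\quad B=\{x\in\mathcal R\setminus F:|\hat f_0|\le\ell\},\quad H=\{x\in\mathcal R:\ell>c_3a\}.$$

By (2.2), (2.3) and (2.4), $\mathbb EQ(F)\le2n^{-2}$. On $B$ we have $|f|\le2\ell$, and outside $\mathcal R^c\cup F\cup B$ we have $\hat s=s$. Integrating the tail bound (3.2) gives

$$\mathbb EQ(H)\le C\delta^\gamma,\qquad\mathbb E\int_H\ell\,\mathrm dQ\le Ca\delta^\gamma,\qquad\mathbb E\int_H(\ell\wedge1)^2\mathrm dQ\le Ca^{2+\gamma}\log n.\tag{3.4}$$

Put $\bar s(x)=\mathbb E[\hat s(x)\mid\mathcal G]$. The difference in (3.3) equals $R_1+R_2+R_3+R_4$, where

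$$R_1=\frac1m\sum_{i\in I_*}Y_i(\hat s-s)(X_i)-\int f(\hat s-s)\,\mathrm dQ,\qquad R_2=\int_{\mathcal R^c\cup F}f(\hat s-s)\,\mathrm dQ,$$

$$R_3=\int_Bf(\bar s-s)\,\mathrm dQ,\qquad R_4=\int_Bf(\hat s-\bar s)\,\mathrm dQ.$$

Since $B\subset H\cup\{|f|\le2c_3a\}$, we have $\mathbb EQ(B)\le Q(f=0)+Ca^\gamma$. The part $I_*$ is independent of $\hat s$, so

$$\mathbb ER_1^2\le\frac{4T^2}m\,\mathbb EQ(\mathcal R^c\cup F\cup B)\le\frac{CT^2}n\big(Q(f=0)+a^\gamma\big).$$

Next, $\hat s=0$ on $\mathcal R^c$, and (3.1) yields $\mathbb E|R_2|\le c_4\delta^{1+\gamma}+4Tn^{-2}$. The last term is at most $4T(a^\gamma/n)^{1/2}$.

To bound $R_3$, fix $x\in B$ and condition on $\mathcal G$. By (2.2) and (2.4), Lemma 3.1 applies with $v=f(x)/(2\ell(x))$ and $s_l=\sigma_l(x)/(2\ell(x))$. Together with Proposition 2.2, it gives

$$|f|\,|\bar s-s|\le C\Lambda_{\ell/K}(f)+2e^{-K}|f|\qquad\text{on }B.$$

On $B\setminus H$ we have $\ell\le c_3a$. By Proposition 2.1 and condition (ii), the integral over this set is at most $C(a/K)^{1+\gamma}+Ce^{-K}a^{1+\gamma}$. On $B\cap H$ the integrand is at most $C\ell/K$, and we use (3.4). Since $K$ is of order $\log n$, we obtain $\mathbb E|R_3|\le C\delta^{1+\gamma}$.

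Finally, given $\mathcal G$, the variable $\hat s(x)$ depends only on the labels of points in $\mathcal B(x,h)$. Hence $\hat s(x)$ and $\hat s(x')$ are conditionally independent when $\|x-x'\|>2h$. Using $|\hat s|\le T$, the inequality $2|f(x)f(x')|\le f^2(x)+f^2(x')$ and condition (iii), we get

$$\mathbb E[R_4^2\mid\mathcal G]\le T^2\mu^*(4h)^d\int_Bf^2\,\mathrm dQ.$$

The integral over $B\setminus H$ is at most $Ca^{2+\gamma}$, while $f^2\le4(\ell\wedge1)^2$ on $B\cap H$. By (3.4), $\mathbb ER_4^2\le CT^2h^da^{2+\gamma}\log n$. Adding the four bounds proves (3.3). □

## 4. Optimal rates under the strong and mild density assumptions

### 4.1. Tail inequalities for the local weights

The following lemma is proved in Section A.2. Its first part holds for every design. Its second part is the usual analysis of local polynomial estimators, as in Audibert and Tsybakov (2007).

**Lemma 4.1.** *There is a constant $A$, depending only on $\beta,d,\mu_*,\mu^*$, such that the following holds for every set $I$ of $\nu\ge1$ indices, every $g\in(0,1]$ and $X\sim Q$ independent of the sample.*

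(a) *For every $Q$ and $0<u\le A$, we have $\mathbb P(\sigma_{I,g}(X)>u)\le C/(\nu g^du^2)$.*

(b) *Under* (iii) *and* (iv), *we have $\mathbb P\big(\sigma_{I,g}(X)>C(\nu g^d)^{-1/2}\big)\le C\exp(-c\nu g^d)$.*

### 4.2. Rates of convergence and inference

**Corollary 4.1.** *For $\theta\in\{0,1\}$ and all $\beta,\gamma>0$, there is an estimator $\hat\Psi$ such that*

$$\sup_{P\in\mathcal P_\theta}\mathbb E|\hat\Psi-\Psi|\le C\psi_n.$$

*If $\gamma\beta<d/(2-\theta)$, the estimator of Section 2.3 has this property for $a=a_n$ and $\kappa$ small enough.*

**Proof.** We first check that the offset is regular when $\gamma\beta\le d/(2-\theta)$, $a=a_n$ and $\kappa\le\beta/(2Ddc_1)$. These choices give $a^{1\vee\gamma}\ge1/n$ and $2^{dN}\le n^{\beta/(2D)}$. Note also that $m'\ge cn/\log n$.

Let $\theta=0$. By (2.1), $m'(2^{-j}h)^d\ge ca^{-2}2^{-dj}\ge n^{\beta/D}$ for all $j\le N$. Lemma 4.1(b) and a union bound show that, outside an event of probability at most $CKN\exp(-cn^{\beta/D})$,

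$$\sigma_0(X)\le Ca/\sqrt{\log n},\qquad\sigma_{l,j}(X)\le Ca2^{dj/2}\quad\text{for all }l,j.$$

In that case $X\in\mathcal R$ and $\ell(X)\le c_3a$, for a suitable $c_3$. Since $\ell\le C\sqrt{\log n}$ everywhere on $\mathcal R$, both (3.1) and (3.2) follow.

Let $\theta=1$. By Lemma 4.1(a) with $u=A$ and (2.1),

$$\mathbb P(X\notin\mathcal R)\le CK2^{dN}a^2\delta^\gamma\le C\delta^{1+\gamma}.$$

Consider the variables $\sigma_0(X)\sqrt{\log n}$ and $2^{-dj/2}\sigma_{l,j}(X)$, with infinite values replaced by $0$. By the same lemma, each of them exceeds any $u>0$ with probability at most $\eta/u^2$, where $\eta=Ca^2\delta^\gamma$. Each such variable $\zeta$ therefore satisfies $\mathbb E(\zeta-u/2)_+\le2\eta/u$.

This last inequality is preserved under convex combinations, and it implies $\mathbb P(\zeta>u)\le4\eta/u^2$. On $\{X\in\mathcal R\}$, the difference $\ell(X)-ALa$ is a combination of these variables with nonnegative coefficients whose sum is at most $6$. This proves (3.2) with $c_3=2AL$.

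Suppose now that $\gamma\beta<d/(2-\theta)$. By (2.1), $h^da^{2+\gamma}\le(\log n)^{1+\gamma}/n$. Theorem 3.1 gives

$$\mathbb E|\hat\Psi-\Psi|\le C\delta_n^{1+\gamma}+Cn^{c_2\kappa-1/2}(\log n)^{1+\gamma/2}.$$

For small $\kappa$, the first term dominates.

If $\gamma\beta\ge d/(2-\theta)$, we only need the known bound (1.2), whose proof we include. Decrease $\gamma$ so that equality holds. Take $a=n^{-\beta/D}$ and $h=a^{1/\beta}$, so that $a^{1+\gamma}=n^{-1/2}$ and $nh^da^{2+\theta\gamma}=1$. Let $\hat s=\operatorname{sign}\hat f_0$ where $\sigma_0<\infty$, and $\hat s=0$ elsewhere.

For both values of $\theta$, Lemma 4.1 gives $\mathbb P(\sigma_0(X)>u)\le Ca^\gamma(a/u)^2$ for $Ca\le u\le A$. Where $\sigma_0<\infty$, (2.2) and (2.3) bound the expectation of $|f||\hat s-s|$ given the design by $C\Lambda_{ALa+\sigma_0}(f)$. Therefore

$$\mathbb E\int|f||\hat s-s|\,\mathrm dQ\le C\int\Lambda_{Ca}(f)\,\mathrm dQ+C\,\mathbb E[\sigma_0(X);\,Ca<\sigma_0(X)<\infty]+\mathbb P(\sigma_0(X)=\infty),$$

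which is at most $Ca^{1+\gamma}$. Evaluation on $I_*$ adds an error of at most $m^{-1/2}$. □

Asymptotic normality requires a bias of order $o(n^{-1/2})$. Over $\mathcal P_0$, the usual argument gives this for $\gamma\beta>d/2$. The correction also covers the boundary.

**Corollary 4.2.** *Let $\gamma\beta\ge d/2$. There is an estimator $\bar\Psi$, which does not depend on $\gamma$, such that*

$$\mathbb E\Big|\bar\Psi-\frac1n\sum_{i=1}^nY_is(X_i)\Big|=o(n^{-1/2})$$

*uniformly over the laws $P\in\mathcal P_0$ with $Q(f=0)=0$. In particular, $\sqrt n(\bar\Psi-\Psi)$ converges in distribution to $\mathcal N(0,\mathbb EY^2-\Psi^2)$.*

**Proof.** Decrease $\gamma$ to $d/(2\beta)$ and take $a=a_n$. The offset is regular by the previous proof, and $h^da^{2+\gamma}=a^\gamma(\log n)/n$. The right-hand side of (3.3) is thus at most

$$C\delta_n^{1+\gamma}+Cn^{c_2\kappa-1/2}a_n^{\gamma/2}\log n,$$

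which is $o(n^{-1/2})$ for small $\kappa$. Let $\bar\Psi$ be the average of the three estimators obtained by permuting the three parts of the sample cyclically. The at most two unused observations contribute $O(1/n)$. □

## 5. Minimax lower bounds

We now show that Corollary 4.1 cannot be improved, even for binary labels and in the absence of flat parts.

**Theorem 5.1.** *Let $\theta\in\{0,1\}$ and $\beta,\gamma,L>0$. Assume that $\mu_*\le2^{-d}$, that $\mu^*\ge4^d$, and that $c_0$ is large enough in terms of $\beta,\gamma,d,L$. Let $\mathcal P'$ be the class of laws in $\mathcal P_\theta$ with $Y\in\{-1,1\}$ and $Q(f=0)=0$. For every $\varepsilon>0$, there is $c>0$ such that, for large $n$, every estimator $\tilde\Psi$ satisfies*

$$\sup_{P\in\mathcal P'}\mathbb P(|\tilde\Psi-\Psi|\ge c\psi_n)\ge\tfrac12-\varepsilon.\tag{5.1}$$

*Moreover, if $\mathbb P(\tilde\Psi\le\Psi)\ge1-\alpha$ for all $P\in\mathcal P'$, then*

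$$\sup_{P\in\mathcal P'}\mathbb P(\Psi-\tilde\Psi\ge c\psi_n)\ge1-\alpha-\varepsilon.\tag{5.2}$$

**Proof.** We use two fuzzy hypotheses (Tsybakov (2009), Section 2.7.4). It suffices to construct priors $\Pi_0,\Pi_1$ and a number $t_n$ that meet three conditions:

1. both priors are supported on $\mathcal P'$;
2. $\Pi_0(\Psi>t_n)\le\varepsilon/3$ and $\Pi_1(\Psi<t_n+2c\psi_n)\le\varepsilon/3$;
3. the two mixture laws of the sample are within $\varepsilon/3$ in total variation.

Indeed, the two errors of the test $\mathbb 1\{\tilde\Psi>t_n+c\psi_n\}$ then add up to at least $1-\varepsilon/3$, which gives (5.1). For (5.2), the event $\{\tilde\Psi\le t_n\}$ has probability at least $1-\alpha-\varepsilon/3$ under the mixture for $\Pi_0$. Its probability under the mixture for $\Pi_1$ is therefore at least $1-\alpha-2\varepsilon/3$, and we conclude by the second condition.

If $\gamma\beta\ge d/(2-\theta)$, take $Q$ uniform and the two constant functions $f=1/2$ and $f=1/2+c'n^{-1/2}$. The three conditions hold for small $c'$, by Pinsker's inequality.

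Assume from now on that $\gamma\beta<d/(2-\theta)$, and write $a=a_n$, $\delta=\delta_n$. Divide $[0,1]^d$ into cells of side $g=1/\lceil a^{-1/\beta}\rceil$. The *core* of a cell is the concentric closed cube of side $g/2$. Set

$$\rho=g\lceil\delta^{\gamma/d}/g\rceil\ \text{ if }\theta=0,\qquad\rho=g\lfloor1/(2g)\rfloor\ \text{ if }\theta=1.$$

The $M=(\rho/g)^d$ cells of $[0,\rho]^d$ are called *active*, and their centers are denoted by $x_1,\dots,x_M$.

If $\theta=0$, let $Q$ be uniform on the union of all cores. If $\theta=1$, let $Q$ put mass $g^d\delta^\gamma$ uniformly on each active core, and the remaining mass uniformly on $[3/4,1]^d$. In both cases, each active core has mass $p=g^d\delta^{\theta\gamma}$. From $\gamma\beta<d$ and (2.1), we get

$$c\delta^\gamma\le Mp\le C\delta^\gamma,\qquad n^c\le M\le Cn,\qquad npa^2\le\log n.\tag{5.3}$$

Let $\phi:\mathbb R^d\to[0,1]$ be infinitely differentiable, supported in $(-1/2,1/2)^d$ and equal to $1$ on $[-1/4,1/4]^d$. For $\omega\in[-1,1]^M$, define

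$$f_\omega(x)=\lambda g^\beta\sum_{j=1}^M\omega_j\phi\Big(\frac{x-x_j}g\Big)+\lambda\sum_{k=1}^d(x^{(k)}-\rho)_+^\beta.$$

The bumps have disjoint supports. We can thus choose $\lambda\in(0,1)$, depending only on $\beta,d,L$, so that $f_\omega\in\Sigma(\beta,L)$ and $|f_\omega|\le1$ on $[-1,2]^d$.

Let $G=\lceil10\log n\rceil$, and let $\pi_0,\pi_1$ be the measures of Lemma A.1. Under $\Pi_i$, the $\omega_j$ are independent with law $\pi_i$, the design is $Q$, and $Y\in\{-1,1\}$ has regression function $f_\omega$.

***First condition.*** The density of $Q$ is at most $4^d$. If $\theta=0$, then $Q$ is a product measure whose factors have density $2$ on the middle halves of the grid intervals. Consider an interval of radius $t\le1$ centered in the support of a factor. Its mass is at least $\min(2t,g)$, and also at least $g\lfloor t/g\rfloor$. It is therefore at least $t/2$, which proves (iv).

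On the $j$th active core, $f_\omega=\lambda g^\beta\omega_j$ with $|\omega_j|\ge1/(2G)$. On the rest of the support, $f_\omega\ge\lambda(g/4)^\beta$. Hence $|f_\omega|\ge c\delta$ on the support of $Q$, and it is enough to check (ii) for $c\delta\le t\le1$. If $\theta=0$, then

$$Q(|f_\omega|\le t)\le2^d\big(\rho+(t/\lambda)^{1/\beta}\big)^d\le C(\delta^\gamma+t^{d/\beta})\le Ct^\gamma.$$

If $\theta=1$, then $Q(|f_\omega|\le t)\le Mp\le Ct^\gamma$ for $t<\lambda4^{-\beta}$, and the bound is trivial for larger $t$.

***Second condition.*** Up to an additive term that does not depend on $\omega$, $\Psi$ equals $\lambda g^\beta p\sum_j|\omega_j|$. By Lemma A.1 and (5.3), its mean under $\Pi_1$ exceeds its mean under $\Pi_0$ by at least

$$c\lambda g^\beta pM/G\ge c\delta^{1+\gamma}.$$

Its standard deviation under either prior is at most $\lambda g^\beta p\sqrt M$. This is negligible in comparison, because $G/\sqrt M\to0$. Since $\psi_n\le2\delta^{1+\gamma}$, Chebyshev's inequality gives the second condition.

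***Third condition.*** Condition on the design. The labels outside the active cores have the same law under both mixtures, and labels in different active cores are independent.

Put $\tau=\lambda g^\beta\le a$, and consider an active core that contains $\nu$ points. Under the mixture for $\Pi_i$, the density of their labels with respect to the uniform law on $\{-1,1\}^\nu$ is

$$\int\prod_{k=1}^\nu(1+\tau\omega y_k)\,\pi_i(\mathrm d\omega)=\sum_{k=0}^\nu\tau^ke_k(y)\int\omega^k\,\pi_i(\mathrm d\omega).$$

The elementary symmetric polynomials $e_k$ are orthogonal, with squared norms $\binom\nu k$, and the terms with $k\le G$ do not depend on $i$. The squared total variation distance for this core is therefore at most $\sum_{k>G}\tau^{2k}\binom\nu k$.

The number $\nu$ is binomial, so $\mathbb E\binom\nu k\le(np)^k/k!$. By (5.3), the expectation of the sum is at most

$$\sum_{k>G}(e\log n/k)^k\le\sum_{k>G}e^{-k}\le n^{-10}.$$

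Jensen's inequality and a sum over the active cores bound the distance between the two mixtures by $Mn^{-5}$, which tends to $0$. □

Theorem 5.1 and Corollary 4.1 establish (1.3) and (1.4), together with the root-$n$ thresholds. The same priors prove the conjecture of Inouzhe (2026), for arbitrary sample sizes.

**Corollary 5.1.** *Consider the pairs $(P',Q')$ of laws on $\mathbb R^d$, with densities $p',q'$, such that $(P'+Q')/2$ satisfies the strong density assumption and $p'/(p'+q')$ agrees on its support with a $\beta$-Hölder function having margin exponent $\gamma$ at level $1/2$. For suitable fixed constants in these assumptions, the following holds. Given samples of sizes $n_1$ and $n_2$, every lower confidence bound for $d_{\mathrm{TV}}(P',Q')$ with uniform level $1-\alpha$ falls short by at least $c\psi_{n_1\wedge n_2}$, with probability at least $1-\alpha-\varepsilon$, for some pair. Here $\psi_n$ is the rate (1.3).*

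**Proof.** By symmetry, assume that $n_1\le n_2$. Let $P$ be in the support of one of the priors above, with $\theta=0$ and $n=n_1$. Let $P'$ be the law of $X+\mathbb 1\{Y=-1\}(3,0,\dots,0)$. Define $Q'$ in the same way, with $Y$ replaced by an independent fair sign. Then $Q'$ is the same under all hypotheses, a sample from $P'$ is equivalent to a sample from $P$, and $d_{\mathrm{TV}}(P',Q')=\Psi/2$.

We have $p'/(p'+q')=(1+\tilde f)/(2+\tilde f)$, where $\tilde f=f$ on the first copy of the cube and $\tilde f$ is the translate of $-f$ on the second. Fixed smooth cutoffs extend $\tilde f$ to a function on $\mathbb R^d$ with values in $[-1,1]$ and bounded Hölder norm. The distance of the ratio from $1/2$ is at least $|\tilde f|/6$, which gives the margin condition. On each copy, the density of $(P'+Q')/2$ lies between $1/4$ and $3/4$ times that of $Q$, which gives the strong density assumption. The proof of (5.2) now applies. □

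## Appendix

### A.1. Proof of Lemma 3.1

Put $B_0=2^{1+\beta}$ and $z_{l,j}=\mathbb EZ_{l,j}$ for $j\le N$. Complete this sequence by $z_{l,N+1}=v-\mathbb E\xi_{l,N}$. Then

$$\sum_{j=0}^{N+1}z_{l,j}=v,\qquad|z_{l,j}|\le B_02^{-\beta j}\quad\text{for }0\le j\le N+1.$$

Expand $v^k$ as the product of these sums over $l=1,\dots,k$. By independence, $\mathbb EM_k$ is the part of the expansion with $|\mathbf j|=j_1+\dots+j_k\le N$. Hence, with $B_1=B_0/(1-2^{-\beta/2})$,

$$|\mathbb EM_k-v^k|\le B_0^k\sum_{|\mathbf j|>N}2^{-\beta|\mathbf j|}\le B_0^k2^{-\beta N/2}\sum_{\mathbf j\in\mathbb N^k}2^{-\beta|\mathbf j|/2}\le B_1^K2^{-\beta N/2}.\tag{A.1}$$

Next, $(\mathbb EZ_{l,j}^2)^{1/2}\le B_0(1+s_l)2^{dj}$. The inequality between arithmetic and geometric means gives $\prod_{l\le K}(1+s_l)\le2^K$. The sum defining $M_k$ has $\binom{N+k}k\le2^{N+K}$ terms. By independence and Minkowski's inequality,

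$$(\mathbb EM_k^2)^{1/2}\le(4B_0)^K2^{(d+1)N}.\tag{A.2}$$

By Bernstein's classical inequality, a polynomial of degree at most $K$ bounded by $1$ on $[-1,1]$ is bounded by $(1+\sqrt2)^K$ on the complex unit circle. Cauchy's estimates then give $\sum_k|b_k|\le6^K$.

Let $V=\sum_kb_kM_k$, and choose $c_1$ so that $6B_12^{-\beta c_1/2}\le e^{-1}$. By (A.1), $|\mathbb EV-S(v)|\le e^{-K}$. By (A.2), $\mathbb EV^2\le e^{c'K}$ for some $c'=c'(\beta,d)$. With $c_2=c'+1$, clipping costs

$$\mathbb E|U-V|\le\mathbb EV^2/T\le e^{-K}.\qquad\square$$

### A.2. Proof of Lemma 4.1

Let $\Phi(u)\in\mathbb R^J$ be the vector of monomials of degree at most $b$. We take $A\ge J$.

(a) We use bases of maximal volume, known as barycentric spanners (Awerbuch and Kleinberg (2008)). Partition the cube into at most $(2/g)^d$ cells of side at most $g$. Fix an integer $R\ge1$ and consider the $\nu+1$ points $X$ and $X_i$, $i\in I$.

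In each cell, repeat the following step $R$ times, or until no point is left. Among the remaining points, select a subset whose vectors $\Phi$ form a basis of maximal volume of the span of the remaining vectors, and remove it. By Cramer's rule, every vector that remains is a combination of this basis with coefficients in $[-1,1]$.

At most $RJ$ points are removed from each cell. A point that is never removed has $R$ such representations, with disjoint supports in its own cell. Their average is an admissible vector on the other $\nu$ points, with $\ell_1$-norm at most $J$ and squared Euclidean norm at most $J/R$. Thus at most $RJ(2/g)^d$ of the $\nu+1$ points lack such a vector. By exchangeability,

$$\mathbb P\big(\sigma_{I,g}^2(X)>J/R\big)\le\frac{RJ(2/g)^d}{\nu+1}.$$

Take $R=\lceil J/u^2\rceil\le(J+A^2)/u^2$.

(b) Fix $x$ in the support of $Q$, and put

$$V_i=\Phi\big((X_i-x)/g\big)\mathbb 1\{\|X_i-x\|\le g\},\qquad\Omega=(\nu g^d)^{-1}\sum_{i\in I}V_iV_i^\top.$$

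Then $\mathbb E\Omega=\int\Phi\Phi^\top\mathrm d\mu$, where $\mu$ is a measure on $[-1,1]^d$ with density at most $\mu^*$ and mass at least $\mu_*$.

The zero set of a nonzero polynomial is Lebesgue null. By compactness of the unit sphere, there is therefore $\eta>0$ such that $\{u\in[-1,1]^d:|v^\top\Phi(u)|\le\eta\}$ has volume at most $\mu_*/(2\mu^*)$ for every unit vector $v$. It follows that the eigenvalues of $\mathbb E\Omega$ lie between $\eta^2\mu_*/2$ and $J2^d\mu^*$.

Each entry of $\Omega$ is an average of $\nu$ independent variables, bounded by $g^{-d}$ and with variance at most $2^d\mu^*g^{-d}$. By Bernstein's inequality for sums, the eigenvalues of $\Omega$ lie in a fixed interval $[c',C']\subset(0,\infty)$ with probability at least $1-C\exp(-c\nu g^d)$.

On this event, the weights $w_i=(\nu g^d)^{-1}\Phi(0)^\top\Omega^{-1}V_i$ reproduce polynomials of degree at most $b$, and $\sum_iw_i^2\le(c'\nu g^d)^{-1}$. The diagonal entry of $\Omega$ for the constant monomial shows that at most $C'\nu g^d$ weights are nonzero. Hence $\sum_i|w_i|\le(C'/c')^{1/2}$. Take $A=J\vee(C'/c')^{1/2}$ and integrate over $x$. □

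### A.3. Proof of Proposition 2.2

Let $\nu$ be the largest odd integer with $2r(\nu-1)+1\le K$, so that $\nu\ge K/(4r)$. Let $T_\nu$ be the Chebyshev polynomial of degree $\nu$, and define

$$q(u)=\big(T_\nu(u)/u\big)^{2r},\qquad S(v)=\int_0^vq\Big/\int_0^1q.$$

Then $S$ is odd, increasing and of degree at most $K$, with $S(1)=1$.

Since $|T_\nu(u)|=|\sin(\nu\arcsin u)|$, we have $q(u)\ge(2\nu/\pi)^{2r}$ on $[0,1/\nu]$ and $q(u)\le u^{-2r}$ on $(0,1]$. Consequently, $0\le1-S(v)\le\min\{1,C(\nu v)^{1-2r}\}$ for $0<v\le1$. The claim follows because $2r-1\ge r$. □

### A.4. Priors with matching moments

Priors with matching moments go back to Lepski *et al.* (1999). For the margin condition, we need a pair that also avoids a neighborhood of zero.

**Lemma A.1.** *For every integer $G\ge1$, there are probability measures $\pi_0,\pi_1$ on $\{1/(2G)\le|\omega|\le1\}$ with the same moments up to order $G$ and such that*

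$$\int|\omega|\,\mathrm d\pi_1-\int|\omega|\,\mathrm d\pi_0\ge c/G,$$

*where $c>0$ is an absolute constant.*

**Proof.** Let $E=\{1/3,2/3\}\cup\{1,4,\dots,G^2\}$ and, for $y\in E$, put $c_y=y\prod_{y'\in E\setminus\{y\}}y'/(y'-y)$. Decomposition into partial fractions gives

$$\sum_{y\in E}\frac{c_y}{y+t}=\prod_{y\in E}\frac y{y+t}.\tag{A.3}$$

The right-hand side is $O(t^{-G-2})$ as $t\to\infty$. Hence $\sum_yc_yy^k=0$ for $0\le k\le G$.

We now use the identity $\sqrt y=\pi^{-1}\int_0^\infty t^{-1/2}\{1-t/(y+t)\}\,\mathrm dt$. With (A.3) and $\sum_y1/y\le7$, it yields

$$-\sum_yc_y\sqrt y=\frac1\pi\int_0^\infty t^{1/2}\prod_{y\in E}(1+t/y)^{-1}\mathrm dt\ge\frac1\pi\int_0^\infty t^{1/2}e^{-7t}\,\mathrm dt>0.$$

For $1\le i\le G$, we have

$$\prod_{j\le G,\,j\ne i}\frac{j^2}{|j^2-i^2|}=\frac{2(G!)^2}{(G-i)!\,(G+i)!}\le2.$$

The nodes $1/3$ and $2/3$ contribute a further factor of at most $i^{-4}$, so $|c_{i^2}|\le2/i^2$. The two remaining coefficients are bounded by $C\prod_{j\ge1}(1-2/(3j^2))^{-1}<\infty$. The positive and negative parts of $(c_y)$ thus have a common total mass, bounded by an absolute constant.

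Normalize the positive part and draw $y$ from it. Let $\pi_0$ be the law of $\pm\sqrt y/G$, with an independent fair sign. Define $\pi_1$ in the same way from the negative part. The odd moments vanish, the even moments agree up to order $2G$, and the first absolute moments differ as claimed. □
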